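\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{Maximal regularity for non-autonomous gradient flows\\
and nonlinear Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lions' maximal regularity problem for the inclusion
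$$
\dot u(t)+\partial\varphi_t(u(t))\ni f(t),\quad u(0)=u_0,
$$
where the $\varphi_t$ are arbitrary proper, convex, lower semicontinuous
functionals on a Hilbert space $H$. Assume that the Yosida approximations of
$\partial\varphi_t$ have relative modulus of continuity
$\lambda^{-\theta}\omega$ in time, where $0<\theta<1$. We prove that there is a
solution in $H^1(0,T;H)$ for all $f\in L^2(0,T;H)$ and all $u_0$ of finite energy
if $\int_0^1\omega(h)^2h^{-1-2\theta}\dd h<\infty$, and that this condition on
$\omega$ is optimal. The classical nonlinear theory requires absolute continuity
or bounded variation in time. We find instead that H\"older continuity of order
$>\frac12$ suffices for variational inequalities and for the $p$-Laplacian, and of
order $>\frac14$ for Robin conditions given by any maximal monotone graph through
the origin. These are the thresholds of the linear theory.
\end{abstract}

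\section{Introduction}

Two classical theorems on strong solutions of parabolic equations stand behind
this paper. The first, due to J.-L.~Lions \cite{Li61}, concerns symmetric, bounded,
coercive forms $\fra(t;\cdot,\cdot)$ on a space $V\hookrightarrow H$. If $\fra$ is of
class $C^1$ in $t$, then the solution of $\dot u+A(t)u=f$, $u(0)=0$, lies in
$H^1(0,T;H)$ for every $f\in L^2(0,T;H)$. The second is autonomous but nonlinear
\cite[Th\'eor\`eme~3.6]{Br73}.

\medskip
\noindent{\bf Theorem} (Brezis).
{\it Let $\varphi:H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous.
If $f\in L^2(0,T;H)$ and $\varphi(u_0)<\infty$, then
$\dot u+\partial\varphi(u)\ni f$, $u(0)=u_0$, has a unique solution in $H^1(0,T;H)$.}

\medskip
Lions asked how much regularity in time his theorem really needs. His question
makes sense in the generality of Brezis' theorem.

\medskip
\noindent{\bf Problem.} How rough may $t\mapsto\varphi_t$ be if
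\begin{equation}\label{CP}
\dot u(t)+\partial\varphi_t(u(t))\ni f(t)\quad\text{a.e.},\qquad u(0)=u_0,
\end{equation}
is to have a solution in $H^1(0,T;H)$ whenever $f\in L^2(0,T;H)$ and
$\varphi_0(u_0)<\infty$?

\medskip
For quadratic functionals much is known; see the survey \cite{ADF17}. H\"older
continuity of order $>\frac12$ is enough by Ouhabaz--Spina \cite{OS10}, with
refinements in \cite{HO15,DZ17,AE16}. Order $\frac12$ is not, by Fackler \cite{Fa17},
even for differential operators, by Niebel \cite{Ni26}. Arendt and Monniaux
\cite{AM16}, whose paper is our starting point, found that order $>\frac\gamma2$
suffices if $\fra(t)-\fra(s)$ is bounded on $V\times[H,V]_\gamma$; see also
\cite{Ou15}. This gives the exponent $\frac14$ for linear Robin conditions. Achache
and Ouhabaz \cite{AO19} reached the critical scale; their results cover moduli
with $\int_0^1\omega(h)^2h^{-1-\gamma}\dd h<\infty$. These proofs rest on linear
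tools, such as representation formulas and commutator estimates.

For general convex functionals the standard results are those of
Attouch--Damlamian \cite{AD75}, Yamada \cite{Ya76}, Yotsutani \cite{Yo79} and Kenmochi
\cite{Ke81}. They estimate the time derivative of the energy, and need a dependence
on $t$ which is absolutely continuous or of bounded variation. Bounded variation is
also what Crandall and Pazy \cite{CP72} use to obtain strong solutions. We know of
no earlier abstract nonlinear result which reaches the fractional range of the
linear theory.

We show here that the linear thresholds do not depend on linearity at all. Let
$A_\lambda(t)$ be the Yosida approximation of $\partial\varphi_t$. Our hypothesis is
that, for some $0<\theta<1$,
$$
|A_\lambda(t)x-A_\lambda(s)x|\le\frac{\omega(|t-s|)}{\lambda^\theta}
\bigl(1+|x|+|A_\lambda(s)x|\bigr)\qquad(x\in H,\ |t-s|\le\lambda\le1).
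$$
For $\theta=0$ this would be a condition of Crandall--Pazy type. For linear operators
it follows from the condition of Acquistapace and Terreni \cite{AT87}. We assume no
coercivity, growth, differentiability or compactness. We prove that \eqref{CP} has
maximal regularity in $H$ if
$$
\int_0^1\frac{\omega(h)^2}{h^{1+2\theta}}\dd h<\infty .
$$
The admissible initial values are exactly those of finite energy
(Theorem~\ref{main}), and the suitably normalized energy is continuous along
solutions (Theorem~\ref{cont}). For every concave modulus for which the integral
diverges there is a counterexample (Proposition~\ref{sharp}).

In Section~\ref{sec5} we deduce maximal regularity for variational inequalities, for
$p$-Laplace systems and for porous medium equations, with coefficients which are
measurable in space and H\"older continuous of order $>\frac12$ in time. In
Section~\ref{sec6} we obtain it, on bounded Lipschitz domains, for
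$$
\dot u-\Delta u=f,\qquad \partial_\nu u+\kappa(t,\cdot)\beta(u)\ni g(t,\cdot).
$$
Here $\beta$ is any maximal monotone graph with $0\in\beta(0)$, and $\kappa$, $g$ are
H\"older continuous of order $>\frac14$ in time. Our hypothesis complements the
classical nonlinear ones and does not contain them; those allow jumps and moving
constraints. We do not treat non-symmetric forms.

The proof never differentiates the energy. We shift the solution in time by $h$,
keep the functionals in place, and consider the resulting change $P(h)$ of a
regularized total energy. Convexity bounds $P(2h)-2P(h)$ from below, with errors
that involve only second differences of $u$. Summation over all scales replaces the
chain rule. The main difficulty is that the subgradient along the solution has no
time regularity and must be averaged, which moves it off the graph of the
subdifferential. An induction on scales shows that the resulting errors are square
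summable and small. As in \cite{DZ17,AE16}, the equation itself enters through the
fact that $\dot u$ is orthogonal to the image of $u$ under any real even Fourier
multiplier in time.

\section{Convex functionals, resolvents and envelopes}\label{sec2}

Throughout, $H$ is a separable real Hilbert space with scalar product $(\cdot|\cdot)$
and norm $|\cdot|$. Let $\varphi:H\to(-\infty,\infty]$ be proper, convex and lower
semicontinuous, and let $A=\partial\varphi$. For $\lambda>0$ put
$$
J_\lambda=({\rm Id}+\lambda A)^{-1},\quad A_\lambda=\frac{{\rm Id}-J_\lambda}{\lambda},\quad
\varphi_\lambda(x)=\min_{z\in H}\Bigl\{\varphi(z)+\frac{|x-z|^2}{2\lambda}\Bigr\}.
$$
We use the following standard facts \cite{Br73,BC17}. The maps $J_\lambda$ and
$\lambda A_\lambda$ are contractions, $A_\lambda x\in AJ_\lambda x$, and
$|J_\lambda x-J_\mu x|\le|\lambda-\mu||A_\lambda x|$. The envelope $\varphi_\lambda$ is
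convex with gradient $A_\lambda$, and $(\varphi_\lambda)_\mu=\varphi_{\lambda+\mu}$.
The norm $|A_\lambda x|$ is non-increasing in $\lambda$. If $\xi\in Ax$, then
$|A_\lambda x|\le|\xi|$ and $A_\lambda(x+\lambda\xi)=\xi$. For all $x,y\in H$,
\begin{gather}
\varphi(x)=\varphi_\lambda(x)+\frac12\int_0^\lambda|A_\ell x|^2\dd\ell,\label{env}\\
\frac\lambda2|A_\lambda y-A_\lambda x|^2\le
\varphi_\lambda(y)-\varphi_\lambda(x)-(A_\lambda x|y-x)\le\frac{|y-x|^2}{2\lambda}.
\label{breg}
\end{gather}
Finally, the semigroup $S$ generated by $-A_\lambda$ satisfies
\cite[Th\'eor\`eme~3.2]{Br73}
\begin{equation}\label{smooth}
|A_\lambda S(1)x|\le|A_\lambda y|+|x-y|\qquad(x,y\in H).
\end{equation}

Our main tool is a saddle function familiar from augmented Lagrangian methods
\cite{Ro76}:
\begin{equation}\label{Lam}
\Lambda_\lambda(y,\zeta):=\varphi_\lambda(y+\lambda\zeta)-\frac\lambda2|\zeta|^2
=\min_{z\in H}\Bigl\{\varphi(z)-(\zeta|z-y)+\frac{|z-y|^2}{2\lambda}\Bigr\}.
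\end{equation}

\begin{lemma}\label{saddle}
The function $\Lambda_\lambda(y,\zeta)$ is convex in $y$ and concave in $\zeta$. The
vector $b_\lambda=A_\lambda(y+\lambda\zeta)-\zeta$ has non-increasing norm as a function
of $\lambda$, and $\partial_\lambda\Lambda_\lambda(y,\zeta)=-\frac12|b_\lambda|^2$. If
$\xi\in Ay$, then $|b_\lambda|\le|\xi-\zeta|$ and
$$
\frac\lambda2|b_\lambda|^2\le\varphi(y)-\Lambda_\lambda(y,\zeta)
=\frac12\int_0^\lambda|b_\ell|^2\dd\ell\le\frac\lambda2|\xi-\zeta|^2 .
$$
\end{lemma}

\begin{proof}
Convexity follows from the first expression in \eqref{Lam}, and concavity from the
second. Moreover, $\Lambda_\lambda(y,\zeta)-(\zeta|y)$ is the envelope of
$\varphi-(\zeta|\cdot)$ at $y$, and $b_\lambda$ is the corresponding Yosida
approximation. Apply the facts above to this functional.
\end{proof}

\section{Non-autonomous functionals}\label{sec3}

Let $T>0$ and let $\varphi_t:H\to(-\infty,\infty]$, $t\in[0,T]$, be proper, convex and
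lower semicontinuous. We write $A(t)$, $J_\lambda(t)$, $A_\lambda(t)$,
$\varphi_{t,\lambda}$ for the associated objects. Adding a function of $t$ to
$\varphi_t$ does not change \eqref{CP}. In this section and the next we therefore
normalize by $\varphi_{t,1}(0)=\min(\varphi_t+\frac12|\cdot|^2)=0$.

We assume that there are $0<\theta<1$ and a non-decreasing
$\omega:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{H}
|A_\lambda(t)x-A_\lambda(s)x|\le\omega(|t-s|)\,\lambda^{-\theta}
\bigl(1+|x|+|A_\lambda(s)x|\bigr)
\end{equation}
for all $x\in H$, $0<\lambda\le1$ and $s,t\in[0,T]$ with $|t-s|\le\lambda$, and
\begin{equation}\label{Dini}
\int_0^1\rho(h)^2\,\frac{{\rm d}h}{h}<\infty,\qquad\text{where }
\rho(h):=h^{-\theta}\omega(h).
\end{equation}
For $\omega(h)=ch^\alpha$, condition \eqref{Dini} means $\alpha>\theta$. Since
$\rho(h)\le2\rho(h')$ for $h\le h'\le2h$, it implies that $\rho$ is bounded on $(0,1]$.
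The letter $c$ denotes constants which may change at each occurrence.

\begin{definition}
A {\em strong solution} of \eqref{CP} is a function $u\in H^1(0,T;H)$ with $u(0)=u_0$
and $f(t)-\dot u(t)\in A(t)u(t)$ for a.e.\ $t$.
\end{definition}

There is at most one, since by monotonicity the distance between two strong
solutions is non-increasing.

\begin{example}
Let the $A(t)$ be self-adjoint, positive and invertible. Assume the
Acquistapace--Terreni condition
$$
\|A(t)(z+A(t))^{-1}(A(t)^{-1}-A(s)^{-1})\|\le c|t-s|^\alpha z^{\theta-1}
\qquad(z\ge1),
$$
where $\alpha>\theta$. With $z=1/\lambda$ one has
$$
J_\lambda(t)-J_\lambda(s)=A(t)(z+A(t))^{-1}(A(t)^{-1}-A(s)^{-1})A_\lambda(s),
$$
so \eqref{H} and \eqref{Dini} hold. Maximal regularity in this linear situation is
due to Hieber and Monniaux \cite{HM00}.
\end{example}

\begin{lemma}\label{elem}
The function $y(t):=J_1(t)0$ is bounded, and $A_\lambda(t)((1-\lambda)y(t))=-y(t)$.
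For fixed $0<\lambda\le1$, both $A_\lambda(t)x$ and $\varphi_{t,\lambda}(x)$ are
continuous in $(t,x)$, and
$|A_\lambda(t)x|^2+|\varphi_{t,\lambda}(x)|\le c_\lambda(1+|x|^2)$.
\end{lemma}

\begin{proof}
We have $A_1(t)0=-y(t)\in A(t)y(t)$. This gives the identity and, by \eqref{H} with
$\lambda=1$ and $x=0$, the boundedness of $y$. The assertions on $A_\lambda(t)x$ follow
from \eqref{H} and the Lipschitz continuity in $x$. For the envelope use
$$
\varphi_{t,\lambda}(x)=\int_0^1(A_1(t)(rx)|x)\dd r
+\frac12\int_\lambda^1|A_\ell(t)x|^2\dd\ell.\qedhere
$$
\end{proof}

A lacunary series shows that \eqref{Dini} cannot be weakened.

\begin{proposition}\label{sharp}
Let $0<\theta<1$, let $\omega$ be non-decreasing with $\omega(h)/h$ non-increasing, and
suppose that \eqref{Dini} fails. Then there is a family $(\varphi_t)$ on $\ell^2$
satisfying \eqref{H}, with $\varphi_0(0)<\infty$, such that \eqref{CP} has no strong
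solution for $f=0$, $u_0=0$.
\end{proposition}

\begin{proof}
Let $\eps>0$ and $a_k=\eps\rho(2^{-k})$ for $k\ge1$. Then $\sum a_k^2=\infty$ and
$(2^{-k}a_k)\in\ell^2$. Up to normalization, put
$$
\varphi_t(x)=\sum_k2^{k-1}\bigl(x_k-2^{-k}a_k\sin(2^kt)\bigr)^2 .
$$
The $k$-th coordinate of $A_\lambda(t)x$ is $(2^kx_k-a_k\sin(2^kt))/(1+\lambda2^k)$.
Since $\omega(2^{-k})\min\{2,2^kh\}\le2\omega(h)$, we get
$$
|A_\lambda(t)x-A_\lambda(s)x|^2\le4\eps^2\omega(|t-s|)^2\sum_k
\frac{4^{k\theta}}{(1+\lambda2^k)^2}\le c\,\eps^2\omega(|t-s|)^2\lambda^{-2\theta}.
$$
Thus \eqref{H} holds for small $\eps$. A strong solution would have the coordinates
$u_k(t)=2^{-k}a_kv(2^kt)$, where $v(t)=\frac12(\sin t-\cos t+e^{-t})$. But then
$\int_0^T\dot u_k^2\sim\frac T4a_k^2$, which is not summable.
\end{proof}

\section{Maximal regularity in $H$}\label{sec4}

\begin{theorem}\label{main}
Assume \eqref{H} and \eqref{Dini}. Let $f\in L^2(0,T;H)$ and $u_0\in H$. Then \eqref{CP}
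has a strong solution if and only if $\varphi_0(u_0)<\infty$. The solution is unique
and
$$
\|u\|_{H^1(0,T;H)}^2+\sup_{t\in[0,T]}|\varphi_t(u(t))|\le
c\bigl(1+|u_0|^2+|\varphi_0(u_0)|+\|f\|^2_{L^2(0,T;H)}\bigr),
$$
where $c$ depends only on $T$, $\theta$, $\omega$ and $|J_1(0)0|$.
\end{theorem}

The core of the proof is an a priori estimate for periodic functions. Let
$\T=\R/L\mathbb{Z}$ and $\HH=L^2(\T;H)$, with scalar product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put $\tau_sy=y(\cdot-s)$ and
$\Delta_s=\tau_s-{\rm Id}$.

\begin{proposition}\label{periodic}
Let $\omega$ satisfy \eqref{Dini}. Let $\Phi:\HH\to(-\infty,\infty]$ be proper, convex and
lower semicontinuous, and let $\bA_\lambda$ be the Yosida approximation of
$\partial\Phi$. Assume that
\begin{equation}\label{Hper}
\|\tau_{-s}\bA_\lambda\tau_sy-\bA_\lambda y\|\le
K\omega(s)\lambda^{-\theta}\bigl(1+\|y\|+\|\bA_\lambda y\|\bigr)
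\end{equation}
for $y\in\HH$ and $0<s\le\lambda\le\frac12$. Let $u\in H^1(\T;H)$ and
$\xi\in\partial\Phi(u)$, and suppose that $\|\Delta_s\xi\|=O(s^\theta)$ as $s\to0$. Then
$$
\|\dot u\|+\|\xi\|\le C\bigl(1+\|u\|+\|\dot u+\xi\|\bigr),
$$
where $C$ depends only on $K$, $\theta$ and $\omega$.
\end{proposition}

The condition on $\Delta_s\xi$ is used only qualitatively.

\begin{proof}
Put $f=\dot u+\xi$ and $G=1+\|u\|+\|\dot u\|+\|\xi\|$. We use two parameters
$\delta,h_0>0$, to be fixed at the end, such that
$$
4\delta^\theta\le\tfrac12,\qquad h_0\le\tfrac14,\qquad
R^2:=\int_0^{2h_0}\rho(h)^2\,\frac{{\rm d}h}h\le1 .
$$
Put $m=2+\log(1/\delta)$. In this proof $c$ depends only on $K$ and $\theta$; in
particular it is independent of $\delta$ and $h_0$.

\medskip
\noindent{\tt Step 1:} {\em Averages of $\xi$.}
For $r>0$ let $\xi_r$ be the convolution of $\xi$ with the law of
$\sum_{i\ge0}\delta^irX_i$, where the $X_i$ are independent and uniformly distributed
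on $[\frac12,1]$. This is a probability measure on $[0,2r]$. Hence
$\|\xi_r\|\le\|\xi\|$ and $\|\xi_r-\xi\|=O(r^\theta)$. By construction,
\begin{equation}\label{refine}
\xi_r=\frac2r\int_{r/2}^r\tau_s\xi_{\delta r}\dd s .
\end{equation}
The Fourier multiplier $M_r$ of $\xi\mapsto\xi_r$ satisfies
$|M_r(\nu)|\le\min\{1,4/(r|\nu|)\}$ and $|1-M_r(\nu)|\le2r|\nu|$. Put
$\chi(a)=\min\{a,1,1/(\delta a)\}$ and
$$
\sigma(h)^2=\sum_{\nu\ne0}\chi(h|\nu|)
\bigl(|\widehat\xi(\nu)|^2+|\widehat{\dot u}(\nu)|^2\bigr),
$$
with Fourier coefficients normalized so that Parseval's identity holds. Since
$\int_0^\infty\chi(a)\frac{{\rm d}a}a=m$,
\begin{equation}\label{sigma}
\int_0^\infty\sigma(h)^2\,\frac{{\rm d}h}h\le mG^2 .
\end{equation}
For $r,r',s\in[\frac h2,2h]$ and $s'\in\R$ we have
\begin{equation}\label{diff}
\begin{gathered}
\|\Delta_s\xi_{\delta r}\|+\|\xi_{\delta r}-\xi_{\delta r'}\|+h^{-1}\|\Delta_s^2u\|
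\le c\,\sigma(h),\\
|\langle\tau_{s'}\xi_{\delta r},\Delta_s^2u\rangle|\le c\,h\,\sigma(h)^2 .
\end{gathered}
\end{equation}
Indeed, let $a=h|\nu|$. The three multipliers in the first line, acting on $\xi$, $\xi$
and $\dot u$, are bounded by constant multiples of $\chi(a)$,
$\min\{\delta a,1/(\delta a)\}$ and $\min\{a,1/a\}$. Each of these is at most
$\chi(a)\le\chi(a)^{1/2}$. The bound for the third multiplier also gives the second
line.

Next, $\xi_{2\delta h}=f-\dot u+(\xi_{2\delta h}-\xi)$, and
$\langle\Delta_h\dot u,\Delta_hu\rangle=0$ by periodicity. The integrals of
$\min\{a,1/a\}$ and of $\min\{a,1/a\}\min\{1,\delta a\}$ with respect to
$\frac{{\rm d}a}a$ are at most $2$ and $\delta m$. So Parseval's identity gives
\begin{equation}\label{equation}
\int_0^\infty|\langle\Delta_h\xi_{2\delta h},\Delta_hu\rangle|\,\frac{{\rm d}h}{h^2}
\le c\,\|f\|G+c\,\delta mG^2 .
\end{equation}

\medskip
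\noindent{\tt Step 2:} {\em The effect of a shift on the energy.}
Let $\Lambda_\lambda$ be the function \eqref{Lam} for $\Phi$. For $\zeta\in\HH$ and
$x=u+\lambda\zeta$ define
\begin{align*}
b_\lambda(\zeta)&=\bA_\lambda x-\zeta,&
\Gamma_\lambda(\zeta)&=\Phi(u)-\Lambda_\lambda(u,\zeta),\\
E(s,\lambda,\zeta)&=\tau_{-s}\bA_\lambda\tau_sx-\bA_\lambda x,&
W(s,\lambda,\zeta)&=\Phi_\lambda(\tau_sx)-\Phi_\lambda(x).
\end{align*}
Note that $W(s,\lambda,\zeta)=\Lambda_\lambda(\tau_su,\tau_s\zeta)-\Lambda_\lambda(u,\zeta)$.
Let $\|\zeta\|,\|\zeta'\|\le\|\xi\|$ and $0<s\le\lambda\le\lambda'\le\frac12$. By
Lemma~\ref{saddle} we have $\|\bA_\lambda x\|\le3\|\xi\|$, so that \eqref{Hper} gives
\begin{equation}\label{E}
\|E(s,\lambda,\zeta)\|\le c\,\rho(s)(s/\lambda)^\theta G .
\end{equation}
The gradient of $W$ in $\zeta$ is $\lambda E$. By Lemma~\ref{saddle}, its derivative in
$\lambda$ is $\frac12\|b_\lambda\|^2-\frac12\|b_\lambda+E\|^2$. Therefore
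\begin{align}
|W(s,\lambda,\zeta)-W(s,\lambda,\zeta')|&\le c\,\lambda\rho(s)G\,\|\zeta-\zeta'\|,
\label{Wz}\\
|W(s,\lambda,\zeta)-W(s,\lambda',\zeta)|&\le\int_\lambda^{\lambda'}
\Bigl(\|b_\ell(\zeta)\|\|E(s,\ell,\zeta)\|+\tfrac12\|E(s,\ell,\zeta)\|^2\Bigr)\dd\ell .
\label{Wl}
\end{align}
For $0<h\le\frac12$ consider the continuous functions
$$
P(h)=W(h,h,\xi_{\delta h}),\qquad d(h)=\|b_h(\xi_{\delta h})\| .
$$
With $x=u+h\xi_{\delta h}$ we have $\|\Delta_hx\|\le chG$ and $\|\bA_hx\|\le cG$. Thus
$|P(h)|\le chG^2$ by \eqref{breg}. Consequently, for $0<a<a'\le\frac14$,
\begin{equation}\label{tele}
\int_a^{a'}\frac{P(2h)-2P(h)}{h^2}\dd h
=2\int_{a'}^{2a'}\frac{P(h)}{h^2}\dd h-2\int_a^{2a}\frac{P(h)}{h^2}\dd h\le cG^2 .
\end{equation}

We need better information at the two ends. By convexity,
$P(h)\ge\langle\bA_hx,\Delta_hx\rangle$. As $h\to0$ we have $\bA_hx\to\xi$ and
$h^{-1}\Delta_hx=h^{-1}\Delta_hu+\Delta_h\xi_{\delta h}\to-\dot u$. Hence
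\begin{equation}\label{bottom}
\liminf_{h\to0}P(h)/h\ge-\langle\xi,\dot u\rangle .
\end{equation}
On the other hand,
$P(h)=\int_0^1\langle\tau_{-h}\bA_h\tau_h(rx)-\bA_h(rx),x\rangle\dd r$. Here
$\|x\|\le\|u\|+hG$ and $\|\bA_h(rx)\|\le cG+\|x\|/h$. So \eqref{Hper} yields
$P(h)\le ch\rho(h)(G+\|u\|/h)^2$, and
\begin{equation}\label{top}
\int_{h_0}^{2h_0}\frac{P(h)}{h^2}\dd h\le cRG^2+ch_0^{-2}\|u\|^2 .
\end{equation}

\medskip
\noindent{\tt Step 3:} {\em The averages stay close to the graph.} We claim that
\begin{equation}\label{gap}
B^2:=\int_0^{2h_0}d(h)^2\,\frac{{\rm d}h}h\le c\,(\delta m+R^2)\,G^2 .
\end{equation}
Fix $\lambda\le2h_0$, $r\le\delta\lambda$ and $s\in[\frac r2,r]$. Write
$$
\zeta=\xi_{\delta r},\quad\tau=\tau_s,\quad\Delta=\Delta_s,\quad\mu=2s\le\lambda,\quad
e=\rho(2r)G .
$$
We compare $\Gamma_\lambda(\tau\zeta)$ with $\Gamma_\lambda(\zeta)$. Since
$\Lambda_\lambda$ is convex in its first argument and non-increasing in $\lambda$,
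\begin{equation}\label{extra}
\Lambda_\lambda(u,\tau\zeta)\ge2\Lambda_\lambda(\tau u,\tau\zeta)
-\Lambda_\mu(2\tau u-u,\tau\zeta).
\end{equation}
By definition,
$\Lambda_\lambda(\tau u,\tau\zeta)=\Phi(u)-\Gamma_\lambda(\zeta)+W(s,\lambda,\zeta)$.
For the last term of \eqref{extra} let $x=u+\mu\zeta$. Then
$$
2\tau u-u+\mu\tau\zeta=\tau^2x+z,\qquad z=-\Delta^2u-\mu\tau\Delta\zeta,
$$
and $\bA_\mu\tau^2x=\tau^2\bigl(\zeta+b_\mu(\zeta)+E(\mu,\mu,\zeta)\bigr)$. Note that
$\langle\tau^2\zeta,\tau\Delta\zeta\rangle=\frac12\|\Delta\zeta\|^2$. So \eqref{diff} gives
$\|z\|\le cr\sigma(r)$ and $\langle\tau^2\zeta,z\rangle\le cr\sigma(r)^2$. By the upper
bound in \eqref{breg}, Young's inequality and \eqref{E},
\begin{align*}
\Lambda_\mu(2\tau u-u,\tau\zeta)
&\le\Lambda_\mu(\tau^2u,\tau^2\zeta)+\langle\bA_\mu\tau^2x,z\rangle+\frac{\|z\|^2}{2\mu}\\
&\le\Phi(u)-\Gamma_\mu(\zeta)+W(\mu,\mu,\zeta)+\frac\mu2\|b_\mu(\zeta)\|^2
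+cr(\sigma(r)^2+e^2)\\
&\le\Phi(u)+W(2s,2s,\zeta)+cr(\sigma(r)^2+e^2).
\end{align*}
The last line uses Lemma~\ref{saddle}. Inserting this in \eqref{extra} we obtain
$$
\Gamma_\lambda(\tau\zeta)\le2\Gamma_\lambda(\zeta)+W(2s,2s,\zeta)-2W(s,\lambda,\zeta)
+cr(\sigma(r)^2+e^2).
$$
By \eqref{Wl}, Lemma~\ref{saddle} and \eqref{E},
$$
|W(s,\lambda,\zeta)-W(s,s,\zeta)|\le\Gamma_\lambda(\zeta)
+ce^2\int_s^\lambda(s/\ell)^{\theta}\dd\ell
\le\Gamma_\lambda(\zeta)+c\lambda(r/\lambda)^\theta e^2 .
$$
By \eqref{Wz} and \eqref{diff}, the numbers $W(2s,2s,\zeta)$ and $W(s,s,\zeta)$ differ
from $P(2s)$ and $P(s)$ by at most $cre\sigma(r)$. Now average over $s$. As
$\Gamma_\lambda$ is convex, \eqref{refine} gives
\begin{equation}\label{rec}
\begin{aligned}
\Gamma_\lambda(\xi_r)\le{}&4\Gamma_\lambda(\xi_{\delta r})
+2\int_{1/2}^1\bigl(P(2\eta r)-2P(\eta r)\bigr)\dd\eta\\
&+cr\sigma(r)^2+c\lambda(r/\lambda)^\theta\rho(2r)^2G^2 .
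\end{aligned}
\end{equation}

Fix $0<a<2h_0$ and put
$I_i=\int_a^{2h_0}\Gamma_\lambda(\xi_{\delta^i\lambda})\frac{{\rm d}\lambda}{\lambda^2}$
for $i\ge1$. Take $r=\delta^i\lambda$ in \eqref{rec} and integrate. By \eqref{tele}, the
terms containing $P$ contribute at most $c\delta^iG^2$. With \eqref{sigma} we get
$$
I_i\le4I_{i+1}+c\,\delta^imG^2+c\,\delta^{i\theta}R^2G^2 .
$$
Moreover,
$\Gamma_\lambda(\xi_r)\le\frac\lambda2\|\xi-\xi_r\|^2=\lambda\,O(r^{2\theta})$, so
$4^iI_i\to0$. Since $4\delta\le4\delta^\theta\le\frac12$, iteration yields
$I_1\le c(\delta m+R^2)G^2$. Finally,
$d(\lambda)^2\le2\Gamma_\lambda(\xi_{\delta\lambda})/\lambda$ by Lemma~\ref{saddle}.
Letting $a\to0$ proves \eqref{gap}.

\medskip
\noindent{\tt Step 4:} {\em A lower bound for $P(2h)-2P(h)$.}
Let $h\le h_0$. This time write
$$
\lambda=2h,\quad\zeta=\xi_{2\delta h},\quad\tau=\tau_h,\quad\Delta=\Delta_h,\quad
e=\rho(2h)G,\quad x=u+\lambda\zeta,
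$$
and $F=\bA_\lambda x=\zeta+b$, so that $\|b\|=d(2h)$. For $j=1,2$ we have
$\bA_\lambda\tau^jx=\tau^j(F+E_j)$, where $\|E_j\|\le ce$ by \eqref{E}. Apply the lower
bound in \eqref{breg} at the base point $\tau x$, once to $x$ and once to $\tau^2x$, and
add. Since $\langle\tau F,\Delta^2x\rangle=-\langle\Delta F,\Delta x\rangle$,
\begin{align*}
&P(2h)-2W(h,\lambda,\zeta)=\Phi_\lambda(\tau^2x)-2\Phi_\lambda(\tau x)+\Phi_\lambda(x)\\
&\quad\ge\langle\tau(F+E_1),\Delta^2x\rangle
+\frac\lambda2\|\Delta F+\tau E_2-E_1\|^2+\frac\lambda2\|\Delta F+\tau E_1\|^2\\
&\quad\ge\lambda\|\Delta F\|^2-\langle\Delta F,\Delta x\rangle
-ce\bigl(\|\Delta^2x\|+h\|\Delta F\|\bigr).
\end{align*}
By \eqref{diff}, the last bracket is at most $ch(\sigma(h)+d(2h))$. In the two main
terms $\lambda\|\Delta\zeta\|^2$ cancels, and
\begin{align*}
\lambda\|\Delta F\|^2-\langle\Delta F,\Delta x\rangle
&=\lambda\|\Delta b\|^2+\lambda\langle\Delta\zeta,\Delta b\rangle
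+\langle\tau b,\Delta^2u\rangle-\langle\Delta\zeta,\Delta u\rangle\\
&\ge-\langle\Delta\zeta,\Delta u\rangle-ch\,\sigma(h)d(2h).
\end{align*}
To pass from $W(h,\lambda,\zeta)$ to $P(h)$, first replace $\zeta$ by $\xi_{\delta h}$ using
\eqref{Wz}. Then replace $\lambda$ by $h$ using \eqref{Wl} and the bound
$\|b_\ell(\xi_{\delta h})\|\le d(h)$ for $\ell\ge h$. The total error is at most
$che(\sigma(h)+d(h)+e)$. Hence
\begin{equation}\label{second}
\begin{aligned}
P(2h)-2P(h)\ge{}&-\langle\Delta_h\xi_{2\delta h},\Delta_hu\rangle-ch\,\sigma(h)d(2h)\\
&-ch\,\rho(2h)G\bigl(\sigma(h)+d(h)+d(2h)+\rho(2h)G\bigr).
\end{aligned}
\end{equation}

\medskip
\noindent{\tt Step 5:} {\em Conclusion.}
Integrate \eqref{second} over $(a,h_0)$ with respect to $\frac{{\rm d}h}{h^2}$, use the
identity in \eqref{tele}, and let $a\to0$. By \eqref{bottom}, \eqref{top},
\eqref{equation}, \eqref{sigma} and the Cauchy--Schwarz inequality,
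\begin{align*}
-\langle\xi,\dot u\rangle\le{}&c\|f\|G+ch_0^{-2}\|u\|^2+c(R+\delta m)G^2\\
&+cm^{1/2}GB+cRG\bigl(m^{1/2}G+B+RG\bigr).
\end{align*}
Now use $\|\dot u\|^2=\langle f,\dot u\rangle-\langle\xi,\dot u\rangle$, the estimate
\eqref{gap}, and $G\le1+\|u\|+\|f\|+2\|\dot u\|$. This gives
$$
G^2\le c\bigl(1+\|f\|^2+h_0^{-2}\|u\|^2\bigr)+c\|f\|G
+c\bigl(\delta^{1/2}m+Rm^{1/2}\bigr)G^2 .
$$
Choose first $\delta$ and then, by \eqref{Dini}, $h_0$ so small that the last term is at
most $\frac12G^2$. The proposition follows.
\end{proof}

Before returning to the Cauchy problem we show that the energy is continuous. For
forms, this corresponds to the embedding of the maximal regularity space into
$\mathscr C([0,T];V)$ proved in \cite{AM16}.

\begin{theorem}\label{cont}
Assume \eqref{H} and \eqref{Dini}. Let $u\in H^1(0,T;H)$ and $\xi\in L^2(0,T;H)$ satisfy
$\xi(t)\in A(t)u(t)$ a.e. Then $t\mapsto\varphi_t(u(t))$ is finite and continuous on
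$[0,T]$, and bounded in modulus by $c(1+\|u\|^2_{H^1}+\|\xi\|^2_{L^2})$.
\end{theorem}

\begin{proof}
For $\lambda\le\min\{1,\frac T2\}$ let $I_\lambda=[t,t+\lambda]$ if $t\le\frac T2$, and
$I_\lambda=[t-\lambda,t]$ otherwise. For a.e.\ $s\in I_\lambda$ we have
$|A_\lambda(s)u(s)|\le|\xi(s)|$. By \eqref{H} and the boundedness of $\rho$,
$$
|A_\lambda(t)u(t)|\le\lambda^{-1}|u(t)-u(s)|+c\bigl(1+|u(s)|+|\xi(s)|\bigr).
$$
Averaging in $s$ gives $|A_\lambda(t)u(t)|\le\frac c\lambda\int_{I_\lambda}w$, where
$w=1+|u|+|\dot u|+|\xi|$. By \eqref{env} and Hardy's inequality,
$$
0\le\varphi_t(u(t))-\varphi_{t,\lambda}(u(t))\le c\int_{I_\lambda}w^2 .
$$
The right-hand side tends to $0$ with $\lambda$, uniformly in $t$. Both assertions now
follow from Lemma~\ref{elem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{cont}, the condition $\varphi_0(u_0)<\infty$ is necessary, and the
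bound for the energy follows from the bound in $H^1$. Assume that
$\varphi_0(u_0)<\infty$ and put $D^2=1+|u_0|^2+|\varphi_0(u_0)|+\|f\|_{L^2}^2$. We use
the usual Yosida scheme. For $0<\eps\le\frac12$, Lemma~\ref{elem} shows that
$$
\dot u_\eps+A_\eps(t)u_\eps=f,\qquad u_\eps(0)=u_0,
$$
has a solution in $H^1(0,T;H)$. Put $\xi_\eps(t)=A_\eps(t)u_\eps(t)$.

\medskip
\noindent{\tt Step 1:} {\em We close $u_\eps$ to a periodic function.}
Let $L=2T+3$. Let $\pi$ be the $L$-periodic function which equals $t$ on $[0,T]$,
$2T-t$ on $[T,2T]$, and $0$ on $[2T,L]$. Define
$\Phi(y)=\int_\T\varphi_{\pi(t),\eps}(y(t))\dd t$. Then
$(\bA_\lambda y)(t)=A_{\eps+\lambda}(\pi(t))y(t)$. Since $\pi$ is $1$-Lipschitz, \eqref{H}
implies \eqref{Hper} with $K=\sqrt L$.

We construct an extension $u$ of $u_\eps$ to $\T$, and write
$\xi(t)=A_\eps(\pi(t))u(t)$. On $[T,2T+1]$ continue by solving $\dot u+\xi=0$. Let
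$M=\max_{[0,2T+1]}|u|$ and $v=u(2T+1)$. By \eqref{smooth} and Lemma~\ref{elem},
$|A_\eps(0)v|\le c(1+M)$. Let $Q_\lambda=({\rm Id}+\lambda A_\eps(0))^{-1}$.

On $[2T+1,2T+2]$ put $u(t)=Q_1x(t)$, where $x$ moves affinely from $v+A_\eps(0)v$ to
$u_0$. Then $\xi=x-u$. Since $Q_1$ and ${\rm Id}-Q_1$ are contractions,
$|u|+|\dot u|+|\xi|\le c(D+M)$ on this interval.

On $[2T+2,L]$ put $u(t)=Q_{L-t}u_0$. There $|\xi(t)|$ and $|\dot u(t)|$ are at most
$|A_{\eps+L-t}(0)u_0|\le|A_{L-t}(0)u_0|$, and by \eqref{env}
$$
\int_0^1|A_\lambda(0)u_0|^2\dd\lambda=2\varphi_0(u_0)-2\varphi_{0,1}(u_0)\le cD^2 .
$$
As $u(L)=u_0$, we have obtained $u\in H^1(\T;H)$ with
$\|u\|+\|\dot u+\xi\|\le c(D+M)$.

\medskip
\noindent{\tt Step 2:} {\em A bound which is uniform in $\eps$.}
By \eqref{H} with $\lambda=\eps$ and the Lipschitz continuity of $A_\eps(t)$, we have
$\|\Delta_s\xi\|=O(s^\theta)$ for fixed $\eps$. Proposition~\ref{periodic} gives
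\begin{equation}\label{DM}
\|\dot u\|+\|\xi\|\le c(D+M),
\end{equation}
with $c$ independent of $\eps$. By monotonicity and Lemma~\ref{elem},
$$
\bigl(\xi(t)+y(\pi(t))\,\big|\,u(t)-(1-\eps)y(\pi(t))\bigr)\ge0,
$$
so that $(\xi|u)\ge-c(1+|u|+|\xi|)$. Multiply the equation on $[0,2T+1]$ by $u$ and
integrate. This gives $M^2\le c(D^2+\|\xi\|)$. Together with \eqref{DM} we obtain
$$
\|u_\eps\|_{H^1(0,T;H)}+\|\xi_\eps\|_{L^2(0,T;H)}\le cD .
$$

\medskip
\noindent{\tt Step 3:} {\em Passage to the limit.}
From here on the argument is standard. Since
$\xi_\eps\in A(t)(u_\eps-\eps\xi_\eps)$, monotonicity gives
$$
\frac12\frac{\rm d}{{\rm d}t}|u_\eps-u_{\eps'}|^2
\le-(\xi_\eps-\xi_{\eps'}\,|\,\eps\xi_\eps-\eps'\xi_{\eps'}).
$$
Thus $u_\eps$ converges uniformly, and weakly in $H^1(0,T;H)$, to some $u$. Moreover
$\xi_\eps\rightharpoonup\xi:=f-\dot u$ in $L^2(0,T;H)$. Let
$z(t)=J_1(t)(u(t)+\xi(t))$, which is in $L^2(0,T;H)$ by Lemma~\ref{elem}. Then
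$u+\xi-z\in A(t)z$, and so
$$
\int_0^T(\xi_\eps-u-\xi+z\,|\,u_\eps-\eps\xi_\eps-z)\dd t\ge0 .
$$
In the limit, $-\int_0^T|u-z|^2\ge0$. Hence $z=u$, that is, $\xi(t)\in A(t)u(t)$ a.e.
\end{proof}

\section{Variational inequalities and the $p$-Laplacian}\label{sec5}

From now on the functionals are not normalized. Let $X$ be a reflexive Banach space
which is continuously embedded in $H$. Let $\psi:X\to[0,\infty]$ be proper, convex and
lower semicontinuous; for instance, $\psi$ may be the indicator function of a closed
convex set. We consider $\varphi_t=F_t+\psi$ on $X$, extended by $\infty$ to $H$, in two
situations. In both, $\omega$ is non-decreasing.

\begin{enumerate}
\item[(a)] $X=V$ is a Hilbert space and $F_t(v)=\frac12\fra(t;v,v)$. The forms
$\fra(t;\cdot,\cdot)$ are symmetric, uniformly bounded and uniformly coercive, and for
some $0<\gamma\le1$
$$
|\fra(t;v,w)-\fra(s;v,w)|\le\omega(|t-s|)\|v\|_V\|w\|_V^\gamma|w|^{1-\gamma}.
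$$
We put $\theta=\frac\gamma2$. The inequality follows from the one with
$\|w\|_{[H,V]_\gamma}$ used in \cite{AM16}.
\item[(b)] $1<p<\infty$, $Y$ is a measure space, and $X$ is the domain, with the graph
norm, of a closed linear operator $\mathcal D$ from $H$ to $L^p(Y;\R^n)$. We take
$F_t(v)=\frac1p\int_Ya(t,\cdot)|\mathcal Dv|^p$, where $a(t,\cdot)$ is measurable,
$$
0<a_0\le a\le a_1,\qquad\|a(t,\cdot)-a(s,\cdot)\|_\infty\le\omega(|t-s|).
$$
We put $\theta=\frac12$.
\end{enumerate}
By reflexivity, $\varphi_t$ is lower semicontinuous on $H$.

\begin{theorem}\label{VI}
In either situation assume \eqref{Dini}. Let $f\in L^2(0,T;H)$ and $u_0\in X$ with
$\psi(u_0)<\infty$. Then there is a unique $u\in H^1(0,T;H)\cap\mathscr C([0,T];X)$ with
$u(0)=u_0$ such that, for a.e.\ $t$ and all $w\in X$,
$$
(\dot u(t)-f(t)\,|\,w-u(t))+\langle F_t'(u(t)),w-u(t)\rangle+\psi(w)\ge\psi(u(t)).
$$
\end{theorem}

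\begin{proof}
The inequality says that $f(t)-\dot u(t)\in\partial\varphi_t(u(t))$. We verify \eqref{H},
with $c\,\omega$ in place of $\omega$. Let $x\in H$, $|t-s|\le\lambda\le1$, and
$$
z=J_\lambda(t)x,\quad v=J_\lambda(s)x,\quad w=z-v,\quad N=1+|x|+|A_\lambda(s)x| .
$$
Then $|A_\lambda(t)x-A_\lambda(s)x|=|w|/\lambda$ and $|v|\le N$. Fix $w_0\in X$ with
$\psi(w_0)<\infty$. The subgradient inequality gives
$\varphi_s(v)\le\varphi_s(w_0)+(A_\lambda(s)x|v-w_0)\le cN^2$. By the minimality of $z$,
also $\varphi_t(z)\le\varphi_t(v)+\frac\lambda2N^2\le cN^2$. Test the variational
inequality for $z$ with $v$, and the one for $v$ with $z$. In the sum $\psi$ cancels,
and
\begin{equation}\label{res}
\lambda^{-1}|w|^2+\langle F_t'(z)-F_s'(v),w\rangle\le0 .
\end{equation}

In case (a) let $Q^2=\lambda^{-1}|w|^2+\|w\|_V^2$. Then \eqref{res} gives
$Q^2\le c\,\omega(|t-s|)N\lambda^{(1-\gamma)/2}Q$. Hence
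$|w|/\lambda\le\lambda^{-1/2}Q\le c\,\omega(|t-s|)\lambda^{-\gamma/2}N$.

In case (b) let $\eta,\eta'\in\R^n$, $S=|\eta|+|\eta'|$ and $a,a'\in[a_0,a_1]$. The usual
monotonicity inequality and Young's inequality give, with some $c_0>0$,
\begin{align*}
(a|\eta|^{p-2}\eta-a'|\eta'|^{p-2}\eta')\cdot(\eta-\eta')
&\ge c_0S^{p-2}|\eta-\eta'|^2-|a-a'|S^{p-1}|\eta-\eta'|\\
&\ge-c|a-a'|^2S^p .
\end{align*}
So \eqref{res} yields $\lambda^{-1}|w|^2\le c\,\omega(|t-s|)^2N^2$, which is \eqref{H} with
$\theta=\frac12$.

Theorem~\ref{main} now provides $u$. On the sublevel sets of
$\varphi_t+\frac12|\cdot|^2$, which are bounded in $X$ uniformly in $t$, we have
$|\varphi_t-\varphi_s|\le c\,\omega(|t-s|)$. Hence the normalizing constant is continuous
in $t$, and by Theorem~\ref{cont} so is $\varphi_t(u(t))$. If $t_n\to t$, it follows that
$u(t_n)\rightharpoonup u(t)$ in $X$ and $\varphi_t(u(t_n))\to\varphi_t(u(t))$. Both $F_t$
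and $\psi$ are weakly lower semicontinuous, so $F_t(u(t_n))\to F_t(u(t))$. Uniform
convexity gives $u(t_n)\to u(t)$ in $X$.
\end{proof}

\begin{example}
Let $\Omega\subset\R^d$ be open and bounded. Let $a$ be as in (b), and H\"older continuous
of order $>\frac12$ in time with values in $L^\infty(\Omega)$. Take $H=L^2(\Omega)$,
$X=W^{1,p}_0(\Omega)\cap H$, $\mathcal D=\nabla$ and $\psi=0$. For $u_0\in X$ and
$f\in L^2(0,T;H)$, the solution of
$$
\dot u-\operatorname{div}\bigl(a(t,x)|\nabla u|^{p-2}\nabla u\bigr)=f,\qquad u(0)=u_0,
$$
satisfies $\dot u\in L^2((0,T)\times\Omega)$. The same holds for systems and for obstacle
problems. The choice $H=H^{-1}(\Omega)$, $\mathcal Dv=v$, $p=q+1$ gives solutions of
$\dot u-\Delta(a|u|^{q-1}u)=f$ with $a|u|^{q-1}u\in L^2(0,T;H_0^1(\Omega))$, for every
$q>0$. For H\"older order $\frac12$ the first statement already fails when $p=2$
\cite{Ni26}.
\end{example}

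\section{Nonlinear non-autonomous Robin boundary conditions}\label{sec6}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $H=L^2(\Omega)$. We write
$\|\cdot\|_\partial$ for the norm of $L^2(\partial\Omega)$, and understand the normal
derivative through Green's formula. Let $j:\R\to[0,\infty]$ be convex and lower
semicontinuous with $j(0)=0$, and let $\beta=\partial j$. Thus $\beta$ is an arbitrary
maximal monotone graph with $0\in\beta(0)$. Examples are the Robin law $\beta(r)=r$, the
radiation law $\beta(r)=|r|^3r$, the friction law $\beta=\operatorname{sign}$, and the
Signorini graph.

Let $\kappa(t)\in L^\infty(\partial\Omega)$ and $g(t)\in L^2(\partial\Omega)$. We assume
that $\kappa(t)\ge\kappa_0>0$ and that, for some non-decreasing $\omega$,
$$
\|\kappa(t)-\kappa(s)\|_\infty+\|g(t)-g(s)\|_\partial\le\omega(|t-s|),\qquad
\int_0^1\frac{\omega(h)^2}{h^{3/2}}\dd h<\infty .
$$
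This holds if $\kappa$ and $g$ are H\"older continuous of order $>\frac14$.

\begin{theorem}\label{robin}
Let $f\in L^2(0,T;H)$ and $u_0\in H^1(\Omega)$ with $j(u_0)\in L^1(\partial\Omega)$. There
is a unique $u\in H^1(0,T;H)\cap\mathscr C([0,T];H^1(\Omega))$ with $u(0)=u_0$ such that,
for a.e.\ $t$, one has $\Delta u(t)\in H$, $\partial_\nu u(t)\in L^2(\partial\Omega)$ and
$$
\left\{\begin{array}{rcll}
\dot u(t)-\Delta u(t)&=&f(t)&\text{in }\Omega,\\[4pt]
\partial_\nu u(t)+\kappa(t)\beta(u(t))&\ni&g(t)&\text{a.e. on }\partial\Omega.
\end{array}\right.
$$
\end{theorem}

Define
$$
\varphi_t(v)=\frac12\int_\Omega|\nabla v|^2+\int_{\partial\Omega}\bigl(\kappa(t)j(v)-g(t)v\bigr)
$$
for $v\in H^1(\Omega)$, and $\varphi_t=\infty$ elsewhere. This functional is proper, convex
and lower semicontinuous on $H$. We first bound the boundary flux, without any growth
condition on $\beta$. We use a consequence of the $L^2$ theory of the Dirichlet problem
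on Lipschitz domains (see \cite[Section~5]{JK95}): every harmonic $Z\in H^1(\Omega)$
satisfies
\begin{equation}\label{JK}
\|Z\|_{L^2(\Omega)}\le c\|Z\|_\partial .
\end{equation}

\begin{lemma}\label{flux}
One has $\xi\in A(t)v$ if and only if $v\in H^1(\Omega)$ and there is
$\zeta\in L^2(\partial\Omega)$ with $\zeta\in\beta(v)$ a.e.\ and
\begin{equation}\label{weak}
\int_\Omega\nabla v\cdot\nabla w+\int_{\partial\Omega}(\kappa(t)\zeta-g(t))w=(\xi|w)
\qquad(w\in H^1(\Omega)).
\end{equation}
In that case $\|\zeta\|_\partial\le c(1+|\xi|)$, with $c$ independent of $t$.
\end{lemma}

\begin{proof}
The condition is sufficient by the subgradient inequality for $j$. Conversely, let
$\xi\in A(t)v$ and $x=v+\xi$. Replace $j$ by its envelope with parameter $1/n$, whose
derivative $\beta_n$ is Lipschitz. Let $v_n$ minimize the resulting functional plus
$\frac12|\cdot-x|^2$. Comparison with $0$ shows that $(v_n)$ is bounded in $H^1(\Omega)$.
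The identity \eqref{weak} holds for $v_n$, $\zeta_n=\beta_n(v_n)$ and $\xi_n=x-v_n$.

Let $U,Z\in H^1(\Omega)$ be harmonic with traces $v_n$ and $\zeta_n$. Since $v_n-U$ and
$Z-\beta_n(U)$ belong to $H_0^1(\Omega)$,
$$
\int_\Omega\nabla v_n\cdot\nabla Z=\int_\Omega\nabla U\cdot\nabla Z
=\int_\Omega\nabla U\cdot\nabla\beta_n(U)\ge0 .
$$
Testing with $Z$ and using \eqref{JK}, we get
$\kappa_0\|\zeta_n\|_\partial\le\|g(t)\|_\partial+c|\xi_n|$. Along a subsequence,
$v_n\to\tilde v$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ and
$L^2(\partial\Omega)$, and $\zeta_n\rightharpoonup\zeta$. By maximal monotonicity,
$\zeta\in\beta(\tilde v)$ a.e. So \eqref{weak} holds for $\tilde v$, $\zeta$ and
$x-\tilde v$. By the first part, $\tilde v=J_1(t)x=v$. The bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{robin}]
By Lemma~\ref{flux}, the boundary value problem is \eqref{CP} for this family. Let $z$,
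$v$, $w$ and $N$ be as in the proof of Theorem~\ref{VI}. Let $\zeta$ be the function which
Lemma~\ref{flux} associates with $A_\lambda(s)x\in A(s)v$, so that
$\|\zeta\|_\partial\le cN$. Subtract the identities \eqref{weak} for $z$ and $v$. The
monotonicity of $\beta$ gives
\begin{align*}
Q^2:=\lambda^{-1}|w|^2+\int_\Omega|\nabla w|^2
&\le\int_{\partial\Omega}\bigl((\kappa(s)-\kappa(t))\zeta+g(t)-g(s)\bigr)w\\
&\le c\,\omega(|t-s|)N\|w\|_\partial .
\end{align*}
By the trace inequality, $\|w\|_\partial^2\le c|w|\|w\|_{H^1}\le c\lambda^{1/2}Q^2$.
Hence
$$
|w|/\lambda\le\lambda^{-1/2}Q\le c\,\omega(|t-s|)\lambda^{-1/4}N .
$$
This is \eqref{H} with $\theta=\frac14$, and Theorem~\ref{main} applies. Continuity with
values in $H^1(\Omega)$ follows as at the end of the proof of Theorem~\ref{VI}, with the
Dirichlet integral and the boundary integral in the roles of $F_t$ and $\psi$.
\end{proof}

\begin{remark}
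H\"older continuity of order $\frac14$ is not sufficient in Theorem~\ref{robin}. Take
$\Omega=(0,1)$ and $\beta=0$, and let $g(t)=\sum_k2^{-k/4}\sin(2^kt)$ at both endpoints.
This function is H\"older continuous of order $\frac14$ but is not in $H^{1/4}(0,T)$. A
solution would lie in $H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$, so its normal
derivative would belong to $H^{1/4}(0,T)$ by \cite[Chapter~4, Theorem~2.1]{LM72}.
\end{remark}

\end{document}
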